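# Proof of an Anderson Critical Metal Phase between Obstructed Atomic Insulators with Scale-Free Domain Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-size numerics have suggested that disorder with an average magnetic crystalline symmetry turns the transition between two obstructed atomic insulators (OAIs) into a critical metal phase (CMP). We prove that such a phase exists in the thermodynamic limit. The disorder is an arbitrarily weak chemical potential, made of an independent part and a scale-free pattern of large domains. Over an open range of energies and hoppings, the conductance distribution neither collapses to zero nor escapes to infinity as the sample grows. The key condition is that the four-arm exponent of the domains exceeds 2. It holds for critical Ising domains and for a family of patterns that needs no tuning. We also disprove the criterion proposed earlier: independent domains with Chern numbers 0, ±1 can be insulating however small the fraction of trivial domains is.

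## I. Introduction

Topology is the usual way for two-dimensional electrons without time-reversal symmetry to escape Anderson localization. In this symmetry class (class A), scaling theory allows extended states only at isolated points where the Chern number changes [1,2]. Numerical studies have nevertheless reported whole phases with size-independent conductance, in random-flux and spin-orbit models [3,4] and in altermagnets [5]. Wang, Xiao, Queiroz, Bernevig, Stern and Song [6] found such a CMP between two OAIs, with disorder that respects $C_{2z}T$ on average. They attributed it to the percolation of regions with Chern numbers $0,\pm1$, and predicted it whenever the trivial regions have area fraction $p_0<1/2$.

Two difficulties remain. Localization lengths in class A can be exponentially large [1,7], so finite-size data cannot separate a phase from a slow crossover. In addition, the percolation argument leaves out tunneling and interference between domain walls.

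In this work we control both effects at all length scales. We prove that a lattice model of Ref. [6] has a CMP when its chemical potential contains suitable scale-free domains. We then give a counterexample to the criterion $p_0<1/2$. Our domains have long-range correlations, and we do not decide the fate of the uncorrelated ensembles simulated in Ref. [6].

## II. Results

### A. A lattice model with two kinds of Chern domains

We start from the simplified eight-band model $H'_{8B}$ of Ref. [6], in units $\pi v/4a=1$. Each unit cell holds a red and a blue square, with four orbitals each. Hoppings $-(1\pm iA)$, $A>1$, circulate around the squares, and a real hopping $\tilde t$ joins adjacent corners. The ranges $0\le\tilde t<2$ and $\tilde t>2A$ are two different OAIs. Between them there are four Dirac points.

Let $\tau=+1$ on red orbitals and $\tau=-1$ on blue ones, so that $C_{2z}T$ reverses $\tau$. For $2<\tilde t<2A$ and all small $m>0$, the Hamiltonians $H'_{8B}\pm m\tau$ are gapped at zero energy, and their Chern numbers differ by 4 (Sec. IV A).

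Only the following properties will be used. $H_0$ is periodic, with hopping range one unit cell, and $M$ is a periodic on-site potential. The operators $H_0\pm M$ have no spectrum in $(-\Delta,\Delta)$. Their Chern numbers satisfy $q=|C_+-C_-|>0$.

Divide the plane into blocks of $\ell\times\ell$ unit cells, and give each block a random sign $\sigma$. The disordered Hamiltonian is

$$H=H_0+\sigma M+Wu .\tag{1}$$

Here $u$ is uniform on $[-1,1]$, independently for each orbital ("site") and independently of $\sigma$. If the law of $\sigma$ is invariant under inversion and under $\sigma\to-\sigma$, the ensemble based on $H'_{8B}$ respects $C_{2z}T$ on average. A random offset of the block grid restores translation symmetry.

Lengths are measured in blocks, in the sup norm. The sample is the Corbino annulus $\Lambda_L=\{L\le|x|\le2L\}$. A wide-band lead of unit coupling is attached to each site in the unit cells touching its boundary. Let $\Gamma=\Gamma_{\rm in}+\Gamma_{\rm out}$ project on these sites. The resolvent, scattering matrix and conductance (in units of $e^2/h$) are

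$$R=(H-E-i\Gamma)^{-1},\qquad S=1+2i\Gamma R\Gamma,\qquad G_L=\|\Gamma_{\rm out}S\Gamma_{\rm in}\|_2^2,\tag{2}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

### B. A criterion for the critical metal

Block corners are called *vertices*. A *wall* is a block edge between opposite signs, and a *contour* is a connected component of walls. An annulus has *four arms* if four edge-disjoint wall paths cross it. We assume that, for some $\alpha>2$ and every square annulus with radii $1\le r<r'$,

$$\mathbb P(\text{four arms}\mid\text{all signs outside the annulus})\le C\,(r/r')^{\alpha}.\tag{3}$$

Four arms mark a neck where two long walls nearly meet. Under Eq. (3), a sample has on average at most of order $L^{2-\alpha}$ microscopic necks between macroscopic walls. Electrons can still tunnel through chains of smaller contours, and most of the proof is spent controlling these chains.

Fix $\delta\le1/100$. A region is *calm* if every contour meeting it has diameter at most $\delta L$. Erasing those contours, by flipping the signs they enclose, leaves a uniform sign that we call the *background*. A *strip* is a vertical rectangle of width $40\delta L$ inside $[-L/2,L/2]\times[L/2,3L]$, spanning its full height.

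**Theorem 1.** Assume Eq. (3), $|E|\le\Delta/3$ and $0<W\le\Delta/3$. There is an $\ell_0$, locally uniform in the parameters of $H$ and in $E$, such that the following hold for every fixed $\ell\ge\ell_0$.

- (a) $\sup_L\mathbb P(G_L>t)\to0$ as $t\to\infty$.
- (b) The probability that $\Lambda_L$ is calm and $G_L>1/L$ tends to zero as $L\to\infty$.
- (c) Fix $2n$ disjoint strips. The probability that they are calm with alternating backgrounds, and yet $G_L<nq-1/L$, tends to zero as $L\to\infty$.

### C. Two symmetric ensembles

Two stationary ensembles with the required symmetry satisfy Eq. (3). In both, the calm configurations in (b) and in (c) with $n=1$ have probability bounded below uniformly in $L$ (Sec. IV F).

*Ising domains.* The signs follow the critical nearest-neighbor Ising model in zero field. The four-arm exponent is $21/8$ [8,9]. Here the probability is bounded below for every $n$, once $\delta$ is small enough.

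*Square domains.* Fix any $0<\lambda<1$. Each square of side $s=2^j$ with corners at vertices is a candidate, independently, with probability $\lambda/s^2$. A candidate is kept unless the boundary of another candidate of side at least $s$ comes within distance $s$ of its own boundary. The walls are the boundaries of the kept squares, and a fair coin picks one of the two compatible sign patterns.

**Corollary.** Take $H_0=H'_{8B}$ and $M=m\tau$, with $2<\tilde t<2A$ and $m>0$ small. Take either ensemble, and $E,W,\ell$ as in Theorem 1. Then

$$\liminf_{L\to\infty}\mathbb P(G_L\le\tfrac1L)>0,\qquad \liminf_{L\to\infty}\mathbb P(G_L\ge4-\tfrac1L)>0,\qquad \lim_{t\to\infty}\sup_L\mathbb P(G_L>t)=0 .\tag{4}$$

The conductance therefore stays of order one and keeps order-one fluctuations at all scales. It flows neither to an insulator nor to a metal. This happens on an open set of $(\tilde t,E,m,W)$, and it survives small periodic changes of the Hamiltonian. For $\tilde t$ outside $[2,2A]$, weak disorder leaves the spectral gap open, so the CMP lies between the two OAIs.

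### D. Independent tricolor domains can be insulating

Let $h_0$ and $h_1$ be insulators as in Sec. II A, with Chern numbers 0 and 1, that differ by an on-site term. Let $\bar h_0,\bar h_1$ be their $C_{2z}T$ images. Tile the plane with $2\times1$ bricks in offset rows, so that the bricks form a triangular lattice. Label them independently by $0,+,-$, with probabilities $p_0$ and $p_+=p_-$.

Now form a bilayer. The first layer uses $h_1$ on $+$ bricks and $h_0$ elsewhere. The second uses $\bar h_1$ on $-$ bricks and $\bar h_0$ elsewhere. Add $Wu$ and a symmetric on-site interlayer coupling of strength $g$. The three kinds of region have Chern numbers $0,\pm1$, and $C_{2z}T$, which exchanges the layers, holds on average.

**Theorem 2.** Let $E$ and $W$ be as in Theorem 1. For every $p_0>0$ and all large $\ell$, there is a $g_0>0$ such that $G_L\to0$ in probability whenever $|g|\le g_0$.

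Thus $p_0<1/2$ and the average symmetry together do not imply a CMP.

## III. Discussion

The evidence for critical phases in Refs. [3–6] is numerical. To our knowledge, Eq. (4) is the first proof that a two-dimensional class A Hamiltonian has a critical conductance over an open set of parameters. Earlier studies of power-law correlated disorder examined, numerically, the exponent at the single critical energy of a quantum Hall transition [10]. Transport in regular Chern mosaics was analyzed in Ref. [11]. The recent proof of pure-point spectrum for the planar Anderson model [12] concerns the orthogonal class.

Conduction along percolating contours is an old picture [13], and tunneling is known to change it for short-range disorder [2]. Independent critical percolation has four-arm exponent $5/4$ [14], so its necks proliferate. Theorem 1 shows that the picture survives tunneling and interference when the exponent exceeds 2. The average symmetry enters by making both Chern numbers equally likely as a background at every scale.

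Equation (3) is sufficient, and we do not claim that it is necessary. We have not determined the limiting distribution of $G_L$. Theorem 2 assumes weak mixing between the two channels on a $\pm$ wall. The Manhattan network of Ref. [6], and its lattice models with purely independent potentials, remain open.

## IV. Methods

Constants $C$ do not depend on $L$ or $\ell$, while $C_\ell$ may depend on $\ell$. The average over $u$ is written $\mathbb E_u$.

### A. Chern insulators next to the OAI transition

Group the orbitals into the sublattices (red odd, blue even) and (red even, blue odd). The Bloch Hamiltonian of Ref. [6] is then off-diagonal, with block

$$\mathcal D=\begin{pmatrix}D&\tilde t\\ \tilde t&D^{T}\end{pmatrix},\qquad D=-\begin{pmatrix}we^{-ik_y}&\bar we^{-ik_x}\\ \bar we^{ik_x}&we^{ik_y}\end{pmatrix},\qquad w=1+iA,$$

where $k_x,k_y$ are defined modulo $\pi$. Its determinant is

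$$\tilde t^4-16A^2+2\tilde t^2(A^2-1)(\cos2k_x+\cos2k_y)+4iA\tilde t^2(\cos2k_x-\cos2k_y).$$

For $2<\tilde t<2A$ this has four simple zeros, at $(\pm k_0,\pm k_0)$.

At $(k_0,k_0)$, use the basis $(1,\pm1)/\sqrt2$. There

$$D^TD=NON,\qquad N=\mathrm{diag}(2,2A),\qquad O=\begin{pmatrix}\cos2k_0&\sin2k_0\\ \sin2k_0&-\cos2k_0\end{pmatrix}.$$

The zero mode is $(\phi,-D\phi/\tilde t)$, where $\phi$ is real, $NON\phi=\tilde t^2\phi$ and $\|D\phi\|=\|N\phi\|$. Since $O$ is a reflection, $\tilde t^2\|\phi\|^2\le\|N\phi\|^2$. Equality would give $N^2\phi=\tilde t^2\phi$, that is, $\tilde t=2$ or $2A$. Hence the blue weight exceeds the red weight, and $\langle\tau\rangle\ne0$.

The $C_{2z}T$ partner of this mode lies on the other sublattice and has the opposite $\langle\tau\rangle$. So $m\tau$ acts as a nonzero Dirac mass. The rotation $C_{4z}$ preserves $\tau$ and permutes the four cones. Each cone therefore contributes the same $\pm1$ to $C_+-C_-$, and $q=4$.

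### B. Expansion in chains of contours

A site *belongs* to a wall if its unit cell touches that wall. To *ground* a site is to replace $Wu$ there by $-i$. Write $T=H-E-i\Gamma$.

**Lemma 1.** Suppose all wall sites, and possibly others, are grounded. Then $|T^{-1}(a,a')|\le Ce^{-\mu d(a,a')}$, with $d$ in lattice constants, uniformly in $\sigma,u,\ell,L$. The same holds in a half-plane with leads along its edge.

*Proof.* Let $\Pi$ project on the grounded sites and the lead sites. Taking imaginary parts gives $\|\Pi\psi\|^2\le\|\psi\|\|T\psi\|$.

Split $(1-\Pi)\psi=\psi_++\psi_-$ according to $\sigma$. On $\psi_\pm$, the operator $T$ acts as $H_0\pm M+Wu-E$, which has a gap of at least $\Delta/3$. The two images have disjoint supports. Hence

$$\tfrac\Delta3\|(1-\Pi)\psi\|\le\|T\psi\|+\|T\|\,\|\Pi\psi\| .$$

The two inequalities give $\|T\psi\|\ge c\|\psi\|$, and likewise for $T^\dagger$. Conjugating by $e^{\mu d(\cdot,a')}$ changes $T$ by $O(\mu)$, which gives the decay [15]. ∎

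Attach each wall site to the nearest vertex of its wall, and every other site to the nearest vertex. Let $\mathsf A,\mathsf B$ be disjoint sets of ungrounded sites. Let $\mathcal C$ be a family of finite contours that accounts for all ungrounded wall sites outside $\mathsf A\cup\mathsf B$.

A *chain* is a sequence of hops $x_0\to y_0,\dots,x_k\to y_k$ between vertices. Its ends $x_0$ and $y_k$ are attached to sites of $\mathsf A$ and $\mathsf B$. For $1\le i\le k$, the vertices $y_{i-1}$ and $x_i$ lie on a contour $\gamma_i\in\mathcal C$, and these contours are distinct. The *weight* of the chain is $\prod_i\eta^{1+|x_i-y_i|}$.

**Lemma 2.** Given $\eta>0$, let $\ell$ be large enough. For $a\in\mathsf A$ and $a'\in\mathsf B$, both $\mathbb E_u|R(a,a')|^{1/2}$ and $\mathbb E_u\|\Gamma1_{\mathsf A}R1_{\mathsf B}\Gamma\|_2^{1/2}$ are at most $C_\ell$ times the total weight of all chains.

*Proof.* We use the fractional-moment method [16]. Identify a contour with its ungrounded sites outside $\mathsf A\cup\mathsf B$, and put $v=Wu+i$. Let $R_j$ be the resolvent with $\mathsf A,\gamma_1,\dots,\gamma_{j-1}$ grounded. Let $R_*$ have $\mathsf A$, $\mathsf B$ and all of $\mathcal C$ grounded.

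Two resolvent identities are used in turn:

$$1_{\gamma_j}R_j=1_{\gamma_j}(1-R_jv)1_{\gamma_j}R_{j+1},\qquad R_{j+1}=R_*(1-v1_{\rm rest}R_{j+1}).$$

Here "rest" consists of $\mathsf B$ and the contours not yet grounded. Iteration gives the finite sum

$$1_{\mathsf A}R1_{\mathsf B}=\sum_{k,\gamma_1,\dots,\gamma_k}(-1)^k\,[1_{\mathsf A}(1-Rv)1_{\mathsf A}]\,R_*\prod_{j=1}^k\Big([v1_{\gamma_j}(1-R_jv)1_{\gamma_j}]R_*\Big)\,[1_{\mathsf B}(1-vR_{k+1})1_{\mathsf B}].$$

Expand in sites, take square roots term by term, and bound each $R_*$ by Lemma 1. Then average over $u$ in the order $\mathsf A,\gamma_1,\dots,\gamma_k,\mathsf B$. At each step only one remaining bracket depends on the variables being integrated.

For a dissipative matrix, the average of $|R(a,a')|^{1/2}$ over $u_a$ and $u_{a'}$ is bounded by a constant depending only on $W$ [16]. Each bracket therefore costs a constant. For the Hilbert–Schmidt norm, the two end brackets are bounded in the same way, because $\|\Gamma R\delta_a\|^2$ and $\|\delta_a^\dagger R\Gamma\|^2$ are at most $\operatorname{Im}R(a,a)$.

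At most $C\ell^2$ sites are attached to a vertex. Sites of different contours attached to $x$ and $y$ are at least $\ell(1+|x-y|)/6$ lattice constants apart. An inner hop thus costs at most $C\ell^4e^{-\mu\ell(1+|x-y|)/12}$, which is below $\eta^{1+|x-y|}$ for large $\ell$. The first and last hops obey the same bound up to a factor $C_\ell$. ∎

Draw each hop as a shortest path within its bounding box, with diagonal steps allowed. The union $X$ of these paths is the *marked set* of the chain. It satisfies $|X|\le\sum_i(1+|x_i-y_i|)$.

A chain is determined by its first hop and by the map $x_i\mapsto y_i$ for $i\ge1$. The points $x_1,\dots,x_k$ are distinct elements of $X$. For small $\eta$ we have $\sum_y\eta^{(1+|y|)/2}\le1$, so the square roots of the weights of all chains with a given $X$ sum to at most $|X|2^{|X|}$. Their total weight is therefore at most

$$\varepsilon^{|X|},\qquad \varepsilon=4\sqrt\eta .\tag{5}$$

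### C. Counting chains

Every vertex meets an even number of walls, so every finite cut contains an even number of walls. Menger's theorem then gives two facts. Three edge-disjoint crossings of an annulus imply four arms. A contour with vertices on both sides of an annulus crosses it twice, edge-disjointly.

**Observation.** Suppose an open annulus centered at $x\in X$ contains no point of $X$, and both ends of the chain lie outside it. Then it has four arms.

Indeed, each hop lies on one side of the annulus. So one contour crosses it before the hop through $x$, and a different one crosses it afterwards. The same argument applies if $x_0$ and $y_k$ lie on two further disjoint connected sets of walls, provided these reach outside the annulus and have even degrees within its outer boundary.

Fix $2<\beta<\min(\alpha,3)$. Take an integer $b>6$ so large that Eq. (3) is at most $b^{-\beta}$ whenever $r'/r\ge b/3$, and so that $\beta-\log_b2>2$. By successive conditioning, $n$ disjoint annuli of this shape all have four arms with probability at most $b^{-\beta n}$.

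Call a vertex *$r$-dangerous* if fewer than $\theta\log r$ of the annuli around it with radii $b^j$ and $b^{j+1}\le r$ lack four arms.

**Lemma 3.** There are $\theta,\zeta,\varepsilon_0\in(0,1)$ with the following properties.

- (i) Given the signs beyond distance $r$, a vertex is $r$-dangerous with probability at most $Cr^{-2-\zeta}$.
- (ii) For a square $Q$ of side $r$, the sum of $\varepsilon_0^{|X|}$ over the marked sets $X\subset Q$ of chains is at most a variable $Y(Q)$. This variable increases with the set of walls and depends only on the signs within distance $br$ of $Q$. Given all other signs, its mean is at most $Cr^5$.

*Proof.* (i) With $n=\lfloor\log_br\rfloor$, the probability is at most $2^nb^{-\beta(n-\theta\log r)}$. Take $\theta$ small.

(ii) We use a multiscale count in the spirit of Ref. [17]. Put $X_0=X$, and let $X_{j+1}$ be a maximal $b^{j+1}$-separated subset of $X_j$, chosen by a fixed rule. Every point of $X$ is within $2b^j$ of $X_j$. Let $n$ be minimal with $b^n>r$, so that $X_n$ is a single point, the root.

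For $j<n$, call $x\in X_j$ *lonely* if no other point of $X_j$ lies within $3b^{j+1}$ of it. Give a lonely point the annulus with radii $3b^j$ and $b^{j+1}$. These annuli contain no point of $X$, and they are pairwise disjoint across all levels. At each level at most two of them surround an end of the chain. By the Observation, all the others have four arms.

Define $Y(Q)$ as the sum of $\varepsilon_0^{|X|}$ over all $X\subset Q$, and all choices of two ends in $X$, that have this last property.

A point of $X_j$ that is not lonely is either absent from $X_{j+2}$ or has a close neighbor that is absent. Since $b>6$, one absent point serves at most one survivor. So level $j$ has at most $2(|X_j|-|X_{j+2}|)$ points that are not lonely, and all levels together have at most $4|X|$.

Let $h(x)$ be the last level containing $x$. The number of annuli required to have four arms is then at least

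$$\sum_{x\ne\rm root}h(x)-4|X|-n .$$

Each point other than the root has a parent in $X_{h(x)+1}$ within distance $b^{h(x)+1}$. For $|X|=k$ there are at most $4^k$ plane trees and at most $4^k$ choices of ends. Therefore

$$\mathbb E\,Y(Q)\le(r+1)^2b^{\beta n}\sum_{k\ge1}\Big(16\,\varepsilon_0\,b^{4\beta}\sum_{h\ge0}9b^{2h+2-\beta h}\Big)^k .$$

The inner sum converges because $\beta>2$. For small $\varepsilon_0$ the right side is at most $Cr^5$. ∎

We now fix $\eta$, and hence $\ell_0$, so that $(\varepsilon/\varepsilon_0)^{(\theta/2)\log r}\le r^{-206}$. By Eq. (5),

$$Y(Q)\le r^6\ \Longrightarrow\ \text{the chains in }Q\text{ with }|X|\ge\tfrac\theta2\log r\text{ have total weight at most }r^{-200}.\tag{6}$$

Put $\rho=L^{1-\nu}$ and $d_L=L^{1-\nu/2}$, where $\nu<1/3$ is so small that $L^2\rho^{-2-\zeta}\to0$. Let $\mathcal G_L$ be the event that the square $Q=\{|x|\le3L\}$ has no $(\rho/4)$-dangerous vertex and that $Y(Q)\le(6L)^6$. By Lemma 3, $\mathbb P(\mathcal G_L)\to1$. Erasing contours preserves $\mathcal G_L$.

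A *piece* is a connected component of the walls in $\{L/2\le|x|\le3L\}$ that touches the sample. It is *small* if it is a whole contour of diameter below $\rho$, and *long* otherwise. We always take $\mathcal C$ to be the family of small pieces. A chain with $|X|<\theta\log L$ then has diameter $O(\rho\log L)=o(d_L)$.

**Lemma 4.** Assume $\mathcal G_L$, with $L$ large. Suppose $|a-a'|\ge3d_L$, and no piece comes within $d_L$ of both sites. Then $\mathbb E_u|R(a,a')|^{1/2}\le L^{-100}$.

*Proof.* Let $\mathsf A$ consist of $a$ and the long pieces that come within $d_L$ of $a$. Let $\mathsf B$ consist of $a'$ and all other long pieces.

Suppose a chain has $|X|<\theta\log(\rho/4)$. Its diameter is $o(d_L)$, so it can neither start at $a$ nor end at $a'$. It therefore joins two different long pieces, each of diameter at least $\rho$. By the Observation, at most $|X|$ of the annuli around $x_0$ up to radius $\rho/4$ lack four arms. Thus $x_0$ is dangerous, contrary to $\mathcal G_L$.

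All chains therefore fall under Eq. (6), and Lemma 2 finishes the proof. ∎

### D. Blocked and conducting samples

Apply Markov's inequality and a union bound. With probability tending to one, all resolvent entries covered by Lemma 4 are below $L^{-50}$, and all entries are below $L^{12}$. This holds for $\sigma$ and for the finitely many auxiliary patterns used below. We write $\simeq$ for equality up to $O(L^{-10})$.

If $\Lambda_L$ is calm, Lemma 4 covers every entry between the two leads. This proves Theorem 1(b).

For part (c), let $z$ be the point where the axis of a calm strip meets the inner lead. Define the flow past $z$ by

$$F(z)=\sum_{a\text{ left of }z}\ \sum_{a'\text{ right of }z}\big(|S_{a'a}|^2-|S_{aa'}|^2\big),$$

where both sums run over lead sites within $2\delta L$ of $z$. We claim that $F(z)\simeq\pm C_c$, where $c$ is the background of the strip and the sign is a fixed convention.

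Let $\mathcal B$ be the square of radius $4\delta L$ around $z$. Let $\sigma'$ equal $c$ far away, and have as its walls exactly the contours of $\sigma$ that meet $\mathcal B$. Then $\sigma'=\sigma$ on $\mathcal B$. With $\chi=1_{\mathcal B}$,

$$\chi R'-R\chi=R\,(T\chi-\chi T')\,R' .\tag{7}$$

The middle factor is supported at the boundary of $\mathcal B$. Lemma 4 covers the entries of $R$ from the sites in $F(z)$ to that boundary, so $F(z)\simeq F'(z)$.

All contours of $\sigma'$ have diameter at most $\delta L$. Entries of $S'$ between sites at least $2\delta L$ apart are therefore negligible. Let $z'$ lie $12\delta L$ further along the lead. Unitarity, applied to the arc between $z$ and $z'$, gives $F'(z)\simeq F'(z')$.

Near $z'$ the pattern $\sigma'$ is uniform. Equation (7) and Lemma 1 now give $F'(z')\simeq F_\infty$, the flow of the uniform half-plane with sign $c$.

The half-plane scattering matrix is unitary, and its entries decay exponentially. Its flow is therefore an integer [18]. By continuity we may set $W=0$ and take $E$ generic. The flow is then the winding number of $\det S(k_x)$, where

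$$S=\frac{1+i\mathcal M}{1-i\mathcal M},\qquad \mathcal M(k_x)=\Gamma\big(h(k_x)-E\big)^{-1}\Gamma,$$

and $h(k_x)$ is the half-plane Hamiltonian.

An eigenvalue of $S$ passes through $-1$ exactly when an edge branch crosses $E$, in a direction set by the velocity of the branch. No edge state is missed, since one that vanished on the lead sites would be a bulk state inside the gap. The bulk-edge correspondence [19] gives $F_\infty=\pm C_c$, which proves the claim.

Finally, let $J$ be the arc of the inner lead between the points $z_{2i-1}$ and $z_{2i}$ of two consecutive strips. A piece of diameter above $\delta L$ cannot meet either strip. By Lemma 4, $J$ couples to the rest of the inner lead only near its two endpoints. Unitarity gives

$$\text{net transmission from }J\text{ to the outer lead}\simeq F(z_{2i-1})-F(z_{2i})\simeq\pm q .$$

The sign is the same for all $n$ arcs. The total transmissions in the two directions both equal $G_L$, so $G_L\ge nq-1/L$. This proves Theorem 1(c).

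### E. Upper bound on the conductance

We cut each long wall at a vertex whose surroundings are regular at every scale.

*Good vertices.* Put $r_j=(1000b)^j$, and tile the plane with squares of side $r_j$. A tile is *bad* if its $3r_j$-neighborhood $Q$ contains an $(r_{j-1}/10)$-dangerous vertex, or if $Y(Q)>(7r_j)^6$. This event depends only on the signs within $r_{j+1}/100$ of the tile. By Lemma 3, its conditional probability is at most $Cr_j^{-\zeta}$.

Let $j_1$ be maximal with $r_{j_1+1}\le L/100$. A vertex is *good* if it lies in no bad tile of any level $j_0\le j\le j_1$.

Consider the event that bad tiles of levels $j_0,\dots,j$ cover a lattice path crossing a given annulus with radii $r_{j+1}$ and $2r_{j+1}$. Let $f_j$ be the supremum of its probability, given the signs beyond radius $4r_{j+1}$. Such a path either meets a bad tile of level $j$, or contains two distant crossings of the previous level. As in Ref. [20], this gives

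$$f_j\le C\big(f_{j-1}^2+r_j^{-\zeta}\big),\qquad f_{j_0-1}=0 .$$

Fix $j_0\ge3$ with $4C^2r_{j_0}^{-\zeta}\le1$. By induction $f_j\le1/(2C)$, and then $f_j\to0$. So, with probability tending to one, every path of diameter at least $L/10$ in the sample contains a good vertex.

*Choosing the cuts.* Fix a small $\kappa>0$ and put $L'=r_{j_1}/2$, which is comparable to $L$. By Eq. (3), outside an event of probability $C\kappa^{\alpha-2}$, no annulus centered in the sample with radii $\kappa L$ and $L'$ has four arms. Assume this, together with $\mathcal G_L$ and the conclusion just reached.

Start with an empty set $Z$ of walls. Suppose a simple wall path $\pi_i$ that avoids $Z$ crosses the annulus $1.25L\le|x|\le1.75L$. Choose a good vertex $z_i$ on it with $1.4L\le|z_i|\le1.6L$, and add to $Z$ all walls within $r_{j_0}$ of $z_i$. Repeat until no such path is left.

The chosen points are more than $\kappa L$ apart. To see this, suppose a later path $\pi$ comes within $\kappa L$ of $z_i$. Since there are no four arms, $\pi$ must meet $\pi_i$ before $\pi_i$ reaches distance $L'$ from $z_i$. Let $x$ be the first such vertex along $\pi_i$, starting from $z_i$.

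As $\pi$ avoids $Z$, we have $r_{j-1}\le|x-z_i|<r_j$ for some $j_0<j\le j_1$. Three edge-disjoint paths leave $x$ and reach distance $|x-z_i|$: the two halves of $\pi$, and the part of $\pi_i$ leading back to $z_i$. Hence $x$ is $(r_{j-1}/10)$-dangerous, which contradicts the goodness of $z_i$.

The procedure therefore stops after $N\le C\kappa^{-2}$ steps.

*Removing the cuts.* Ground all sites belonging to $Z$, and let $\mathsf t_Z$ be the new transmission matrix. It differs from the original one by a matrix of rank at most $C_\ell N$. The original singular values are at most 1, so

$$G_L\le C_\ell N+\|\mathsf t_Z\|_2^2 .\tag{8}$$

Define the pieces after deleting $Z$. A long piece now has diameter at least $\rho$ or touches $Z$. Let $\mathsf A$ consist of the inner lead sites and the long pieces that reach $|x|\le1.25L$. Let $\mathsf B$ consist of the outer lead sites and the other long pieces.

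For a chain, let $D$ be the largest distance from a point of $X$ to the set $\{z_i\}$, and let $x$ attain it.

- Suppose $D>\rho$ and $|X|<\theta\log(\rho/4)$. The chain has diameter $o(L)$, so both its ends lie on long pieces. These pieces reach beyond distance $\rho/4$ from $x$, and $Z$ lies beyond that distance. By the Observation, $x$ is dangerous, which is impossible. By Eq. (6), all chains with $D>\rho$ have total weight at most 1.
- Suppose $D\le\rho$, so that the chain stays near a single $z_i$. If $r_{j-1}<D\le r_j$ with $j\ge j_0+2$, apply the same argument up to radius $r_{j-1}/10$. Goodness of $z_i$ gives $|X|\ge\theta\log(r_{j-1}/10)$. By Eq. (6), these chains have total weight at most $1/r_j$.
- The remaining chains have $D\le r_{j_0+1}$. By Eq. (5), they contribute a constant for each $z_i$.

Lemma 2 now gives $\mathbb E_u\|\mathsf t_Z\|_2^{1/2}\le C_\ell(N+1)$. Combining this with Eq. (8) and Markov's inequality,

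$$\lim_{t\to\infty}\limsup_{L\to\infty}\mathbb P(G_L>t)\le C\kappa^{\alpha-2}.$$

Let $\kappa\to0$. Each individual $G_L$ is bounded, so Theorem 1(a) follows.

### F. The two domain ensembles

*Square domains.* Two kept squares that cross an annulus with $r'>3r$ would have sides above $2r$ and boundaries within $2r$ of each other. The rule forbids this. A single square crosses such an annulus at most twice. So four arms never occur for $r'>3r$, and Eq. (3) holds for every $\alpha$.

Consider the candidates of side $s>\delta L$ whose boundaries meet a given square of side $O(L)$. Their expected number is at most

$$C\sum_{s=2^j>\delta L}\lambda\,\frac{(s+L)L}{s^2},$$

which is bounded uniformly in $L$. With probability bounded below there are none, and the sample is calm.

With probability bounded below, the only such candidate within distance $100L$ of the sample is instead a square of side between $8L$ and $16L$, one edge of which runs between two fixed strips and extends beyond both their ends. Indeed, there are of order $L^2$ suitable positions, each with probability of order $\lambda L^{-2}$. This square is kept, and the two strips are calm with opposite backgrounds.

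*Ising domains.* We use four known properties of the critical model.

1. Four alternating nearest-neighbor spin paths cross an annulus with probability $(r/r')^{21/8+o(1)}$, uniformly as $r'/r\to\infty$ (Ref. [9], Theorem 1.3; see also Ref. [8]).
2. Events separated by an annulus of fixed aspect ratio are independent up to constant factors (Ref. [8], Sec. 5).
3. Each sign crosses a rectangle of fixed shape with probability bounded below, under arbitrary boundary conditions imposed at a proportional distance (Refs. [8,21]).
4. The wall loops converge to nested CLE$_3$, whose loops are simple and disjoint. With probability tending to one, every macroscopic loop is close to one of these, whichever turns it takes at checkerboard vertices [22].

Property 4 converts our wall arms into the spin arms of property 1. Orient the walls with $+$ on the left. Four arms yield two edge-disjoint outward paths, by Menger's theorem, and an inward path in each of the two sectors between them.

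Fix the aspect ratio and let $r\to\infty$. Each of the four paths follows an arc of CLE$_3$. Neighboring paths have opposite directions, so they follow different arcs, a positive distance apart. The leftmost and rightmost lattice versions of these arcs are lined by nearest-neighbor paths of $+$ and $-$ spins. Up to an event of vanishing probability, we obtain four alternating spin arms in a slightly thinner annulus.

Properties 1 and 2 then bound the conditional four-arm probability by $B^{-9/4}$, for a large fixed aspect ratio $B$ and all large $r$. Multiplying over concentric annuli gives Eq. (3) with $\alpha=9/4$.

By property 3 and the FKG inequality, a connected net of either sign with mesh $\delta L/10$ covers a slightly enlarged strip with probability bounded below. The same is true for the whole sample. Such a net makes the region calm and fixes its background. For well-separated strips these bounds multiply, by the Markov property. Together with Theorem 1 and Sec. IV A, this proves the Corollary.

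### G. Independent tricolor domains

Define walls and contours separately in each layer. Lemma 1 holds at $g=0$ and persists for small $g$, with interlayer entries bounded by $C|g|e^{-\mu d/2}$. Choose $\ell$ large and then $g$ small. Lemma 2 then holds with hops between layers allowed, including hops of zero length. A vertex can now start one hop in each layer, which changes only the constant in Eq. (5).

Since $p_\pm=(1-p_0)/2<1/2$, the $+$ bricks and the $-$ bricks are both subcritical. Their cluster diameters have exponential tails [23]. The event that a wall of either layer crosses an annulus therefore obeys Eq. (3) with $\alpha=3$. Lemma 3(ii) and Eq. (6) hold with this event in place of four arms.

With probability tending to one, all contours near the sample have diameter below $\rho$, and $Y(\{|x|\le3L\})\le(6L)^6$. Every chain between the two leads then has $|X|\ge\theta\log L$. Lemma 2 and Eq. (6) give $\mathbb E_uG_L^{1/4}\le C_\ell L^{-200}$, which proves Theorem 2.
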